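\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ch}{\mathit{Ch}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Spec}{Spec}

\title[The B\'ezout theorem for Chow weights]{The B\'ezout theorem for Chow weights\\ through a single norm}
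\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14C17; Secondary: 14C05, 11G50}
\keywords{Chow form, Chow weight, toric deformation, initial variety, norm}

\begin{document}

\begin{abstract}
We give a short proof of the B\'ezout theorem of Philippon and Sombra for Chow weights. The norm of one rational function is computed in two ways, and the theorem is the equality of the two exponents of the deformation parameter. The proof works in every characteristic and includes the case of equality for real weights.

\smallskip
\noindent\textsc{R\'esum\'e.} Le th\'eor\`eme de B\'ezout de Philippon et Sombra pour les poids de Chow s'obtient en calculant de deux fa\c{c}ons la norme d'une seule fonction rationnelle. La preuve vaut en toute caract\'eristique et couvre le cas d'\'egalit\'e pour les poids r\'eels.
\end{abstract}

\maketitle

\section*{Introduction and results}

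The Chow weight measures how a projective variety degenerates under a one-parameter group. It originates in D.~Mumford's study of stability~\cite{Mum77}, and it governs the subspace theorem on projective varieties of J.-H.~Evertse and R.~Ferretti~\cite{EF02}. Ferretti bounded the Chow weight of an intersection~\cite[Prop.~4.3]{Fer03}. For the intersection with a divisor, P.~Philippon and M.~Sombra then found the exact formula~\cite[Thm.~0.2]{PS08a}, \emph{see} also~\cite[Thm.~4.1]{PS05}. The purpose of this text is to give a simpler proof of their theorem.

\medskip

Let $X\subset\PP^N$ be a variety of dimension $n$ over an algebraically closed field $\K$, and let $\tau=(\tau_0,\dots,\tau_N)\in\R^{N+1}$. The Chow form $\Ch_X$ is a polynomial in $n+1$ groups of variables $u_i=(u_{i0},\dots,u_{iN})$, $0\le i\le n$. Give $u_{ij}$ the weight $\tau_j$. The \emph{Chow weight} $e_\tau(X)$ is the largest weight of a monomial of $\Ch_X$.

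For $\tau\in\Z^{N+1}$ write $t^\tau x=(t^{\tau_0}x_0,\dots,t^{\tau_N}x_N)$. The \emph{toric deformation} $X_\tau\subset\PP^1\times\PP^N$ is the closure of the set of points $((1:t),t^\tau x)$ with $t\in\G_m$ and $x\in X$. Its fibre over $(0:1)$, viewed as a cycle of $\PP^N$ through $\iota:x\mapsto((0:1),x)$, is the \emph{initial variety} $\init_\tau(X)$. These notions extend to cycles by linearity. For real $\tau$, the initial variety is defined by the initial ideal, \emph{see} \S\ref{real}.

\begin{thm}[Philippon--Sombra]\label{main}
Let $X\subset\PP^N$ be a variety and $H$ a divisor of $\PP^N$ whose support does not contain $X$.

\textup{(a)} For every $\tau\in\Z^{N+1}$,
\begin{align*}
e_\tau(X\cdot H)={}&e_\tau(X)\deg(H)+e_\tau(H)\deg(X)-(\tau_0+\dots+\tau_N)\deg(H)\deg(X)\\
&-\sum_Y m(X_\tau\cdot H_\tau;\iota(Y))\deg(Y),
\end{align*}
where $Y$ runs over the irreducible components of $\init_\tau(X)$ and $m$ denotes the intersection multiplicity.

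\textup{(b)} If $H$ is effective, then for every $\tau\in\R^{N+1}$,
\[
e_\tau(X\cdot H)\le e_\tau(X)\deg(H)+e_\tau(H)\deg(X)-(\tau_0+\dots+\tau_N)\deg(H)\deg(X),
\]
and equality holds if and only if $\init_\tau(X)$ and $\init_\tau(H)$ meet properly.
\end{thm}

The proof in~\cite[\S IV]{PS08a} reduces to non-negative weights and builds a second deformation, in $\PP^1\times\PP^{2N+1}$. It identifies the Chow weight with a bidegree of that deformation by means of multiprojective resultant forms~\cite{Rem01a}, applies the multiprojective B\'ezout theorem~\cite{Rem01b}, and carries the multiplicities back to $X_\tau$. A separate formula for the Chow weight of a hypersurface completes the argument. One may also view (a) as a case of the induction formula for local heights. That route needs the theory of these heights and their comparison with resultants, as in~\cite[Thm.~B]{CM21}.

None of these tools is used below. We cut $X_\tau$ by $n$ generic hyperplanes, and take the norm of the equation of $H_\tau$ divided by a power of one more generic linear form. A change of variables shows how this norm depends on the parameter $s=1/t$. Its divisor gives its factorization into Chow forms and a power of $s$. Comparing the exponents of $s$ yields the formula, and the case $X=\PP^N$ of the same computation yields the weight of a hypersurface.

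The ingredients are classical. Expressing a quotient of resultants as a norm is the idea of the Poisson formula, \emph{see}~\cite{Duc97} and~\cite{DS15}; a formula of that type is applied to Chow weights in~\cite[\S4]{PS08b}. Treating resultants as direct images of incidence varieties is also standard~\cite{GKZ94},~\cite{DS15}. The splitting of $X_\tau\cdot H_\tau$ into horizontal and vertical parts is taken from~\cite{PS08a}. The contribution here is to take the norm over the whole deformation, so that the Chow weights and the correction term appear in one factorization.

\medskip

In \S\ref{gen} we recall two standard lemmas, with their proofs. Part (a) is proved in \S\ref{integer} and part (b) in \S\ref{real}.

\setcounter{tocdepth}{1}
\tableofcontents

\renewcommand{\thesection}{\Roman{section}}

\section{Generalities on Chow forms and norms}\label{gen}

Varieties are reduced and irreducible. If $V$ is a prime divisor of a variety $W$ and $h\in\cO_{W,V}$ is non-zero, then $\ord_V(h)=\length(\cO_{W,V}/(h))$. This extends to quotients, and defines both $\dv(h)$ and the multiplicities of an intersection with a divisor of the ambient space. These lengths do not change when $W$ and $V$ are multiplied by $\G_m$ or by an affine space. For a projective morphism $p$, the direct image $p_*V$ is $[\K(V):\K(p(V))]\,p(V)$ if $\dim p(V)=\dim V$, and $0$ otherwise.

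We regard $u_i\in\A^{N+1}$ as the linear form $u_i(x)=\sum_ju_{ij}x_j$. Let $Z\subset\PP^N$ be a variety of dimension $r$. Its \emph{degree} is the degree of its section by $r$ generic hyperplanes, that is, the degree of the projection
\begin{equation}\label{degree}
\{(x,u_1,\dots,u_r): x\in Z,\ u_1(x)=\dots=u_r(x)=0\}\longrightarrow(\A^{N+1})^r .
\end{equation}
With one more form we get the incidence variety
\[
\Gamma_Z=\{(x,u_0,\dots,u_r): x\in Z,\ u_0(x)=\dots=u_r(x)=0\}.
\]
Its image in $(\A^{N+1})^{r+1}$ is a hypersurface, and the \emph{Chow form} $\Ch_Z$ is an irreducible equation of that hypersurface.

\begin{lem}\label{birational}
The projection of $\Gamma_Z$ onto the hypersurface $\Ch_Z=0$ is birational.
\end{lem}

\begin{proof}
Since $\Ch_Z$ is irreducible and $\K$ is perfect, some derivative $\partial\Ch_Z/\partial u_{ij}$ is non-zero. It is not divisible by $\Ch_Z$, since it has smaller degree. Take $(x,u)\in\Gamma_Z$ and let only the group $u_i$ vary. Then $\Ch_Z$ vanishes on the whole hyperplane $u_i(x)=0$, so its gradient in this group is proportional to $x$. This gradient therefore provides a rational inverse of the projection.
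\end{proof}

The second lemma is a case of~\cite[Prop.~1.4]{Ful84}.

\begin{lem}\label{norm}
Let $B$ be an affine space and $p:W\to B$ a surjective projective morphism from a variety of the same dimension. Let $\Nm$ be the norm of $\K(W)$ over $\K(B)$. Then $\dv(\Nm g)=p_*\dv(g)$ for every $g\in\K(W)^\times$.
\end{lem}

\begin{proof}
Let $P$ be a prime divisor of $B$ and $R=\cO_{B,P}$, a discrete valuation ring. As $\dim p^{-1}(P)\le\dim P$, the morphism $p$ has finite fibres over $\Spec R$. Being projective, it is finite there. So $W\times_B\Spec R=\Spec A$ for a domain $A$ which is a finite free $R$-module. The localizations of $A$ at its maximal ideals are the rings $\cO_{W,V}$, where $V$ runs over the prime divisors with image $P$. By multiplicativity we may assume $g\in A$. Then $\Nm g$ is the determinant of multiplication by $g$ on $A$, and diagonalizing this map over $R$ gives
\[
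\ord_P(\Nm g)=\length_R(A/gA)=\sum_V[\K(V):\K(P)]\,\ord_V(g).\qedhere
\]
\end{proof}

\section{The B\'ezout formula for integer weights}\label{integer}

For a non-zero form $f\in\K[x_0,\dots,x_N]$, let $w_\tau(f)$ be the \emph{smallest} weight of a monomial of $f$, where $x_j$ has weight $\tau_j$.

Fix $\tau\in\Z^{N+1}$. We work in the chart $\A^1\times\PP^N$ with coordinate $s=1/t$, in which $\iota(\PP^N)$ is the fibre $s=0$. In this chart, the deformation $Z_\tau$ of a variety $Z$ is the closure of $\{(s,x):s\neq0,\ s^\tau x\in Z\}$. Put
\begin{equation}\label{equations}
F(s,x)=s^{-w_\tau(f)}f(s^\tau x),\qquad C_Z(s,u)=s^{e_\tau(Z)}\,\Ch_Z(s^{-\tau}u),
\end{equation}
where $s^{-\tau}$ acts on each group $u_i$. By the definitions of $w_\tau$ and $e_\tau$, both are polynomials and neither is divisible by $s$. Hence $\dv(F)=H_\tau$ for $H=\dv(f)$. Likewise, $C_Z$ is an irreducible equation for the closure of the hypersurface $\{s\ne0,\ \Ch_Z(s^{-\tau}u)=0\}$.

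\begin{prop}\label{key}
Let $X\subset\PP^N$ be a variety, $f$ a form of degree $D$ not vanishing identically on $X$, and $H=\dv(f)$. For each component $Y$ of $\init_\tau(X)$ put $m_Y=m(X_\tau\cdot H_\tau;\iota(Y))$. Then
\[
e_\tau(X\cdot H)=D\,e_\tau(X)-w_\tau(f)\deg(X)-\sum_Ym_Y\deg(Y).
\]
\end{prop}

\begin{proof}
Let $n=\dim X$, let $M=(\A^{N+1})^{n+1}$ be the space of the $u=(u_0,\dots,u_n)$, and set
\[
W=\{(s,x,u)\in X_\tau\times M: u_1(x)=\dots=u_n(x)=0\}.
\]
No condition is imposed on $u_0$. The projection $q:W\to X_\tau$ is a vector bundle, so $W$ is a variety, of dimension $1+\dim M$. The projection $p:W\to\A^1\times M$ is projective. We compute in two ways the norm, relative to $p$, of the rational function
\[
g=\frac{F(s,x)}{u_0(x)^D}\in\K(W)^\times .
\]

\emph{By a change of variables.} Over $s\ne0$ use the coordinates
\begin{equation}\label{change}
s,\qquad x'=s^\tau x,\qquad u'=s^{-\tau}u,
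\end{equation}
for which $u_i'(x')=u_i(x)$. They turn $X_\tau$ into $\G_m\times X$. They turn $p$ into the product of the projection~\eqref{degree} for $X$ with the identity in $(s,u_0')$. So $p$ is surjective of degree $\deg(X)$. Moreover $g=s^{-w_\tau(f)}f(x')/u_0'(x')^D$, where the last quotient does not involve $s$. Hence
\begin{equation}\label{first}
\Nm g=s^{-w_\tau(f)\deg(X)}\,\rho(u')\qquad\text{with }\rho\in\K(u')^\times .
\end{equation}

\emph{By its divisor.} Write $X\cdot H=\sum_Zm_ZZ$; this sum is empty if $n=0$. By~\eqref{change}, the cycle $X_\tau\cdot H_\tau$ agrees with $\sum_Zm_ZZ_\tau$ over $s\neq0$. Its other components lie in the fibre $s=0$ and have dimension $n$, so they are among the $\iota(Y)$. Let $W_0\subset W$ be the sub-bundle $u_0(x)=0$. Over the open set $x_j\ne0$, the function $F/x_j^D$ comes from $X_\tau$, while $u_0(x)/x_j$ is a fibre coordinate of $W$. Therefore
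\[
\dv(g)=\sum_Ym_Y\,q^{-1}(\iota(Y))+\sum_Zm_Z\,q^{-1}(Z_\tau)-D\,W_0 .
\]
By~\eqref{degree}, the variety $q^{-1}(\iota(Y))$ maps onto the hyperplane $s=0$ with degree $\deg(Y)$. In the coordinates~\eqref{change}, the varieties $q^{-1}(Z_\tau)$ and $W_0$ become $\G_m\times\A^{N+1}\times\Gamma_Z$ and $\G_m\times\Gamma_X$, where $\Gamma_Z$ involves the groups $u_1',\dots,u_n'$. Lemma~\ref{birational} thus gives
\[
p_*q^{-1}(\iota(Y))=\deg(Y)\dv(s),\qquad p_*q^{-1}(Z_\tau)=\dv(C_Z),\qquad p_*W_0=\dv(C_X).
\]
A rational function on an affine space is determined by its divisor up to a constant. Put $\delta=\sum_Ym_Y\deg(Y)$. By Lemma~\ref{norm} and~\eqref{equations}, there is $c\in\K^\times$ such that
\begin{equation}\label{second}
\Nm g=c\,s^{\delta}\,\frac{\prod_ZC_Z^{m_Z}}{C_X^D}
=c\,s^{\delta+e_\tau(X\cdot H)-De_\tau(X)}\,\frac{\prod_Z\Ch_Z(u_1',\dots,u_n')^{m_Z}}{\Ch_X(u')^D}.
\end{equation}

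Since $s$ is transcendental over $\K(u')$, its exponents in~\eqref{first} and~\eqref{second} are equal. This is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(a)}]
Both sides are additive in $H$, so we may assume $H=\dv(f)$ with $f$ as in Proposition~\ref{key}. Apply that proposition first to $\PP^N$. Its Chow form is $\det(u_{ij})$, of weight $\tau_0+\dots+\tau_N$, and the sum over $Y$ vanishes because $s$ does not divide $F$. We obtain
\[
e_\tau(H)=(\tau_0+\dots+\tau_N)\deg(H)-w_\tau(f).
\]
Now apply the proposition to $X$ and eliminate $w_\tau(f)$.
\end{proof}

\begin{rem}
The factors of~\eqref{first} and~\eqref{second} that do not involve $s$ are equal as well. Their equality is the Poisson formula for Chow forms, which is thus a by-product of the proof.
\end{rem}

\begin{exmpl}
Let $X\subset\PP^2$ be the conic $x_0x_2=x_1^2$ and $\tau=(0,1,0)$. Then $e_\tau(X)=2$, and $X_\tau$ has equation $x_0x_2=s^2x_1^2$. For $f=x_0$ we have $w_\tau(f)=0$ and $X\cdot H=2\,(0:0:1)$, of weight $0$. The function $x_0/x_1$ has order $2$ on $X_\tau$ along the line $s=x_0=0$, and the proposition reads $0=2-0-2$. For $f=x_1$ we have $w_\tau(f)=1$, the initial varieties meet properly, and it reads $0=2-2-0$.
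\end{exmpl}

\section{Real weights and the case of equality}\label{real}

Let $\tau\in\R^{N+1}$. For a non-zero form $h$, let $\ini_\tau(h)$ be the sum of its terms of weight $w_\tau(h)$. For a homogeneous ideal $I$, let $\ini_\tau(I)$ be the ideal generated by the $\ini_\tau(h)$ with $h\in I$. In each degree, $\ini_\tau(I)$ is the graded space associated with the weight filtration of $I$, so the two ideals have the same Hilbert function.

For integer $\tau$, the ideal $\ini_\tau(I(X))$ defines the fibre of $X_\tau$ at $s=0$~\cite[Thm.~15.17]{Eis95}. For real $\tau$ one accordingly defines $\init_\tau(X)$ as the cycle of the subscheme given by this ideal. For $H=\dv(f)$ one has $\init_\tau(H)=\dv(\ini_\tau f)$. Thus the two initial varieties meet properly exactly when $\ini_\tau(f)$ vanishes identically on no component of $\init_\tau(X)$.

Continuity in $\tau$ would give the inequality in (b), but not the case of equality. We use instead the argument behind the Gr\"obner fan~\cite{MR88}.

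\begin{proof}[Proof of Theorem~\ref{main}\textup{(b)}]
Write $H=\dv(f)$, and let $\delta(\tau)$ be the right-hand side of the inequality minus its left-hand side.

Suppose first that $\tau\in\Z^{N+1}$. By (a), we have $\delta(\tau)=\sum_Ym_Y\deg(Y)$. Each $m_Y$ is a length, hence non-negative. It is positive exactly when $F(0,x)=\ini_\tau(f)$ vanishes on $Y$. This proves (b) for integer weights.

Now let $\tau\in\R^{N+1}$. Choose forms $h_1,\dots,h_r\in I(X)$ whose initial forms generate $\ini_\tau(I(X))$. Let $k$ bound the total degrees of $f$, of the $h_i$, and of the Chow forms of $X$ and of the components of $H$ and $X\cdot H$. Let $\Sigma$ be the set of $\sigma\in\R^{N+1}$ such that
\[
\operatorname{sign}\langle a,\sigma\rangle=\operatorname{sign}\langle a,\tau\rangle\in\{-1,0,1\}
\qquad\text{for all }a\in\Z^{N+1}\cap[-k,k]^{N+1}.
\]
Every $\sigma\in\Sigma$ orders the monomials of each of these polynomials as $\tau$ does. It follows that $\delta$ agrees on $\Sigma$ with a linear function, that $\ini_\sigma(f)=\ini_\tau(f)$, and that $\ini_\sigma(I(X))\supset\ini_\tau(I(X))$. The last inclusion is an equality, as the Hilbert functions agree. So the initial varieties of $X$ and $H$ are constant on $\Sigma$.

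The cone $\Sigma$ is an open subset of a linear subspace defined over $\Q$. Hence $\tau$ lies in the relative interior of a simplex with rational vertices in $\Sigma$. Clearing denominators, we get $\tau=\sum_i\lambda_i\sigma_i$ with $\lambda_i>0$ and $\sigma_i\in\Sigma\cap\Z^{N+1}$, and then
\[
\delta(\tau)=\sum_i\lambda_i\,\delta(\sigma_i).
\]
By the integer case, all the $\delta(\sigma_i)$ are zero if $\init_\tau(X)$ and $\init_\tau(H)$ meet properly, and all are positive otherwise. This completes the proof.
\end{proof}

\end{document}
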